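# The Message-Passing Complexity of Achieving Capacity on Binary-Input Symmetric Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how many messages a sum-product decoder must pass in order to operate within $\varepsilon$ of the capacity of a memoryless binary-input output-symmetric channel. On the binary erasure channel (BEC), a bounded number per bit is known to suffice. We prove that on *every other* channel of this class the answer is $\Theta(\ln\ln\frac1\varepsilon)$. The lower bound holds, under density evolution, for every binary Tanner graph, with arbitrary degrees, state nodes and puncturing pattern. It allows any schedule chosen from the graph and the reliabilities of the channel outputs. It persists when reliable messages are nearly free and an ideal outer code finishes the decoding. Pruned polar codes attain the bound. For the number of soft check-node operations, we also find the exact leading constant.

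## 1 Introduction

Codes on graphs are now known to reach the capacity of every memoryless binary-input output-symmetric (MBIOS) channel under iterative decoding. The cost of doing so is less well understood. How must the decoding work per bit grow as the gap $\varepsilon$ to capacity tends to zero, and must it grow at all?

Khandekar and McEliece [7] conjectured a cost of order $\frac1\varepsilon\ln\frac1\varepsilon$ on general channels. Sason and Urbanke [14] showed that a Tanner graph without state nodes needs $\Omega(\ln\frac1\varepsilon)$ edges per bit. Pfister, Sason and Urbanke [11] then used punctured state nodes to achieve the capacity of the BEC with a bounded number of edges per bit. An erasure decoder needs each edge only once, so its total work is bounded as well. Their lower bound for general channels concerns the work per iteration, and it requires random puncturing.

It has since become clear that the size of the graph is no obstacle on general channels. Hsu and Anastasopoulos [5] achieved capacity with a bounded number of edges per bit under maximum-likelihood decoding. Building on spatial coupling [8], Kasai [6] recently did so with fixed degrees under belief propagation. These results do not bound how often each edge is used.

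Grover [3] asked whether the *total* work can stay bounded on a general channel. He gave a logarithmic lower bound for several families under the flooding schedule, but his argument does not reach the non-systematic codes of [11]. Sason and Wiechman [15] bounded the number of iterations on the BEC. Sahai and Grover [13] bounded the size of the decoding neighborhood, and hence the number of parallel rounds. A bound on rounds does not settle the question, since a decoder may run for many rounds and still use each edge once. The best upper bound for message-passing decoders is due to Wang and Duursma [16], who pruned Arıkan's polar codes [1] to $O(\ln\ln\frac1\varepsilon)$ operations per bit; see also [4]. We know of no earlier unbounded lower bound that allows both state nodes and general schedules.

In this paper, we show that $\ln\ln\frac1\varepsilon$ is the true order on every MBIOS channel other than the BEC. The model is sum-product decoding analyzed by density evolution, with a schedule that may depend in any way on the magnitudes of the channel log-likelihood ratios (LLRs). It includes flooding, layered and windowed decoding, successive cancellation, and the erasure decoder of [11]. Within this model, the bounded complexity found in [11] *characterizes* the erasure channel. The coefficient of the double logarithm is governed by

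$$\sigma(W)\triangleq 1-C-\Pr(L=0),\tag{1}$$

where $C$ is the capacity of the channel $W$ and $L$ is the LLR of its output. This is the part of the conditional entropy of the input that is not caused by erasures. It equals $1-C$ for the binary symmetric channel (BSC) with $C>0$ and for the Gaussian channel. It vanishes exactly when $|L|\in\{0,\infty\}$ almost surely, that is, for the BEC.

Section 2 describes the model. Section 3 states the main results, and Section 4 proves them. Section 5 discusses their scope, and Section 6 concludes. An appendix contains an estimate on polarization.

## 2 Message-Passing Decoding on Tanner Graphs

### 2.1 Densities

We identify an MBIOS channel with the density $\mathsf x$ of its LLR $L$ given the input $0$. The useless and the perfect channel are $\Delta_0$ and $\Delta_\infty$. The variable-node and check-node convolutions are $\circledast$ and $\boxplus$. We write $H(\mathsf x)$ for the conditional entropy in bits of a uniform input, $I(\mathsf x)=1-H(\mathsf x)$ for the capacity, and $Z(\mathsf x)$ for the Bhattacharyya parameter. Put

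$$m_k(\mathsf x)=\mathbb E\tanh^{2k}(L/2),\qquad s(\mathsf x)=m_1(\mathsf x),\qquad \varphi(\mathsf x)=\ln\frac1{s(\mathsf x)}.$$

We call $s(\mathsf x)$ the *strength* of $\mathsf x$.

The following facts are standard; see [12, Chapter 4] and [9, Section II]. With $\gamma_k=\frac1{2k(2k-1)\ln2}$,

$$I(\mathsf x)=\sum_{k\ge1}\gamma_km_k(\mathsf x),\qquad m_k(\mathsf x\boxplus\mathsf y)=m_k(\mathsf x)\,m_k(\mathsf y),\tag{2}$$

$$H(\mathsf x\circledast\mathsf y)+H(\mathsf x\boxplus\mathsf y)=H(\mathsf x)+H(\mathsf y),\tag{3}$$

$$Z(\mathsf x)^2\le1-s(\mathsf x)\le H(\mathsf x)\le Z(\mathsf x),\tag{4}$$

$$Z(\mathsf x\circledast\mathsf y)=Z(\mathsf x)Z(\mathsf y),\qquad Z(\mathsf x\boxplus\mathsf y)\le Z(\mathsf x)+Z(\mathsf y).\tag{5}$$

Both convolutions preserve the order of degradation, and $\mathsf x$ is degraded with respect to $\mathsf x\circledast\mathsf y$. Degradation does not increase any $m_k$.

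### 2.2 Graphs and Schedules

Consider a finite Tanner graph with variable nodes $\mathcal V$ and parity-check nodes $\mathcal F$, where every check has positive degree. Of the variable nodes, $n$ are transmitted over $W$, and the others are punctured (state nodes). The *design rate* is

$$R=\frac{|\mathcal V|-|\mathcal F|}{n}.$$

Let $\mathbf r=(|L_v|)$ be the vector of *reliabilities* of the channel outputs. Given $\mathbf r$, a transmitted node $v$ is observed through a BSC of strength $\tanh^2(L_v/2)$. Denote the density of this BSC by $\mathsf c_v$, and set $\mathsf c_v=\Delta_0$ for punctured nodes.

Each edge $e$, joining a variable $v$ to a check $j$, stores two messages. Their densities are $\mathsf x_e$ (towards $j$) and $\mathsf y_e$ (towards $v$), and both are initially $\Delta_0$. Writing $\partial$ for the set of edges at a node, define

$$\mathsf x_e^*=\mathsf c_v\circledast\mathop{\circledast}_{f\in\partial v\setminus e}\mathsf y_f,\qquad \mathsf y_e^*=\mathop{\boxplus}_{f\in\partial j\setminus e}\mathsf x_f,\qquad \mathsf p_v=\mathsf c_v\circledast\mathop{\circledast}_{f\in\partial v}\mathsf y_f.\tag{6}$$

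An empty $\circledast$ is $\Delta_0$, and an empty $\boxplus$ is $\Delta_\infty$. We call $\mathsf p_v$ the *belief* at $v$. A decoder takes steps of two kinds.

- An *update* replaces one $\mathsf x_e$ by $\mathsf x_e^*$, or one $\mathsf y_e$ by $\mathsf y_e^*$.
- A *reveal* gives a variable node its true value, so that $\mathsf c_v$ becomes $\Delta_\infty$. Its *charge* is the value of $H(\mathsf p_v)$ just before the step.

Reveals model nearly certain decisions and the help of outer codes. By induction, all densities only improve with time, and each stored density is degraded with respect to the corresponding starred one.

Equations (6) are density evolution conditioned on $\mathbf r$. They give the true distribution of a message whenever no node occurs twice in its computation tree. This holds for all messages once the girth is large compared with the longest chain of dependent updates. It also holds asymptotically for the usual ensembles, when the block length grows at a fixed number of rounds. As in threshold analysis, we measure performance by (6). Our lower bounds then need no assumption on the graph.

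## 3 Main Results

**Definition 1.** A *scheme* is a Tanner graph together with a finite sequence of steps, which may be any measurable function of $\mathbf r$. Its *residual entropy* $\delta$ is the expected sum of the charges of all reveals and the entropies of all final beliefs, divided by $n$.

For an ensemble with $|\mathcal V|=O(n)$ decoded without reveals, a vanishing bit error probability at the variable nodes implies $\delta\to0$. In general, $\delta$ is the redundancy that an ideal outer code would need to finish the decoding. Thus $R-\delta$ is the net rate.

**Definition 2.** The following complexities are expectations over $\mathbf r$, divided by $n$.

- $\chi_M$ is the number of updates.
- $\chi_H$ is the sum, over all updates, of the entropy of the resulting density. Hence $\chi_H\le\chi_M$, and reliable messages are nearly free.
- $\chi_\boxplus$ is defined when all checks have degree at most 3. Each update leaving a check of degree 3 costs the smaller of the entropies of its two inputs, and all other updates are free.

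The last measure counts two-input check operations, each at a cost of at most one, and ignores the sign changes caused by known bits. Any graph can be brought to the required form by splitting its checks into chains. Dividing by $R$ converts all three measures to complexities per information bit.

Throughout, we write $\sigma=\sigma(W)$ and

$$\Gamma\triangleq\log_2\ln\frac1\varepsilon .$$

The symbol $o(1)$ denotes a quantity that depends only on $W$ and $\varepsilon$, and tends to zero with $\varepsilon$.

**Theorem 1 (Lower Bound for Arbitrary Graphs and Schedules).** On any MBIOS channel, every scheme with $R-\delta\ge C-\varepsilon$ satisfies

$$\chi_M\ge\chi_H\ge\bigl(\sigma-\delta-o(1)\bigr)\,\Gamma .$$

**Theorem 2 (Lower Bound on Check Operations).** If, in addition, all checks have degree at most 3, then

$$\chi_\boxplus+8\varepsilon^{1/8}\chi_H\ge\bigl(\sigma-\delta-o(1)\bigr)\,\Gamma .$$

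**Theorem 3 (Ensembles Meeting the Bounds).** There is an absolute constant $A$ with the following property. For every MBIOS channel and all $\varepsilon,\delta_0\in(0,\frac1{16}]$, there is a scheme without reveals, with check degrees at most 3 and with exact density evolution, for which $R\ge C-\varepsilon$, $\delta\le\delta_0$, and

$$\chi_M\le A\Bigl(\Gamma+\ln\ln\frac1{\delta_0}\Bigr),\qquad \chi_H\le5\sigma\Gamma+A\sqrt\Gamma,\qquad \chi_\boxplus\le\sigma\Gamma+A\sqrt\Gamma .$$

If $\sigma=0$, then $\chi_H\le A$.

The construction and its order of growth come from Wang and Duursma [16]. Theorem 3 adds the dependence on $\sigma$ and a realization by plain sum-product decoding. Combining it with Theorems 1 and 2, applied with $2\varepsilon$ in place of $\varepsilon$, gives the following.

**Corollary 1 (The Complexity of Achieving Capacity).** Consider schemes with $R\ge C-\varepsilon$ and $\delta\le\varepsilon$, as $\varepsilon\to0$.

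1. The complexity $\chi_H$ can be kept bounded if and only if $W$ is a BEC.
2. If $W$ is not a BEC, the infima of $\chi_M$ and of $\chi_H$ are both $\Theta(\ln\ln\frac1\varepsilon)$.
3. Among schemes with check degrees at most 3 and $\chi_M\le\varepsilon^{-1/8}$, the infimum of $\chi_\boxplus$ is $(\sigma+o(1))\log_2\ln\frac1\varepsilon$.

**Remark 1 (The Role of the Error Probability).** Double logarithms also arise when iterative decoding drives the error probability to zero. Theorem 1 describes a different effect. It remains unbounded when $\delta$ is any constant below $\sigma$. Conversely, the bound on $\chi_H$ in Theorem 3 does not depend on $\delta_0$. The growth is caused by the gap to capacity alone.

**Remark 2 (Deterministic Puncturing).** Remark 1 of [11] asks for complexity bounds that hold for every puncturing pattern. For the work per iteration, no unbounded bound of this kind exists [5, 6, 11]. Theorem 1 gives one for the total work.

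## 4 Proof of the Main Theorems

The lower bounds rest on two lemmas. The first shows that rate is lost whenever an edge has undelivered information in both directions. The second shows that, to avoid such losses, about $\sigma n$ checks must handle messages at each scale of strength. Between $1$ and $\varepsilon$ there are about $\Gamma$ such scales.

Fix $\mathbf r$. We *complete* the schedule by revealing every variable node and then updating every $\mathsf x_e$. The added updates produce $\Delta_\infty$, so they do not change $\chi_H$ or $\chi_\boxplus$. The expected total charge of the completed schedule is $n\delta$.

Define the *dissipation* of an update as

$$\begin{aligned}&\textstyle\sum_k\gamma_k\bigl(m_k(\mathsf x_e^*)-m_k(\mathsf x_e)\bigr)\bigl(m_k(\mathsf y_e^*)-m_k(\mathsf y_e)\bigr),\end{aligned}\tag{7}$$

where $e$ is the edge being updated, in either direction, and all densities are taken just before the step. Every term is non-negative. Let $D$ be the total dissipation of the completed schedule.

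**Lemma 1.** We have $\mathbb E D=n(C-R+\delta)$.

This is a form of the area theorem [2, 10] for arbitrary schedules. The Bethe functional in its proof is a standard potential for density evolution [9], and it was tracked along general schedules in [17].

*Proof.* Let

$$U=\sum_{v}H(\mathsf p_v)+\sum_{j}\Bigl[\sum_{e\in\partial j}H(\mathsf x_e)-H\Bigl(\mathop{\boxplus}_{e\in\partial j}\mathsf x_e\Bigr)\Bigr]-\sum_eH(\mathsf x_e\circledast\mathsf y_e).$$

The terms that involve $\mathsf x_e$ are $H(\mathsf x_e)-H(\mathsf x_e\boxplus\mathsf y_e^*)-H(\mathsf x_e\circledast\mathsf y_e)$. By (2) and (3), up to terms not involving $\mathsf x_e$, they equal

$$H(\mathsf x_e\boxplus\mathsf y_e)-H(\mathsf x_e\boxplus\mathsf y_e^*)=\sum_k\gamma_km_k(\mathsf x_e)\bigl(m_k(\mathsf y_e^*)-m_k(\mathsf y_e)\bigr).$$

The terms that involve $\mathsf y_e$ are $H(\mathsf x_e^*\circledast\mathsf y_e)-H(\mathsf x_e\circledast\mathsf y_e)$. Up to terms not involving $\mathsf y_e$, they equal

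$$\sum_k\gamma_km_k(\mathsf y_e)\bigl(m_k(\mathsf x_e^*)-m_k(\mathsf x_e)\bigr).$$

Hence every update raises $U$ by its dissipation. A reveal lowers $U$ by its charge.

Initially $U=\sum_vH(\mathsf c_v)-|\mathcal F|=nR-\sum_vI(\mathsf c_v)$, whose expectation is $n(R-C)$. At the end, all $\mathsf p_v$ and $\mathsf x_e$ equal $\Delta_\infty$, so $U=0$. Taking expectations gives $0=n(R-C)+\mathbb ED-n\delta$. $\square$

For the second lemma, fix $\Phi\ge1$ and $0<\kappa\le\frac12$, and put $\theta=e^{-\Phi}$. Define three quantities.

- $n_\theta$ is the number of variable nodes whose initial density $\mathsf c_v$ has strength at least $2\theta$.
- $N_1(\Phi)$ is the sum of $\varphi(\mathsf x)/(2\Phi)$ over all variable-to-check updates whose result $\mathsf x$ satisfies $\varphi(\mathsf x)\le\Phi$.
- $N_2(\Phi)$ is the number of check-to-variable updates whose inputs all have strength at least $(1-\kappa)\theta$, and whose result has strength in $[(1-\kappa)\theta^2,(1+3\kappa)\theta)$.

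**Lemma 2.** For every $\mathbf r$,

$$N_1(\Phi)+N_2(\Phi)\ge n_\theta-nR-\frac{D}{\gamma_1\kappa^2\theta^3}.$$

If all checks have degree at most 3, the term $N_1(\Phi)$ may be omitted.

*Proof.* Let $a_e,a_e^*,b_e,b_e^*$ be the strengths of $\mathsf x_e,\mathsf x_e^*,\mathsf y_e,\mathsf y_e^*$. All four are non-decreasing in time. Put $\theta_i=(1+i\kappa)\theta$. We say that a strength *reaches* a level at the first step after which it is at least that level.

Call a check *quiet* if the total dissipation on its edges is less than $\gamma_1\kappa^2\theta^3$. At most $D/(\gamma_1\kappa^2\theta^3)$ checks are not quiet. The term $k=1$ of (7) gives the following property of every edge $e$ of a quiet check.

> $(*)$ If a set of updates of $\mathsf x_e$ raises $a_e$ by at least $\kappa\theta$ in total, then $b_e^*-b_e<\kappa\theta^2$ just before one of them. The same holds with the two directions exchanged.

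Let $j$ be a quiet check. In the completed schedule, $a_f$ ends at $1$ for every $f\in\partial j$. Let $e$ be the edge of $j$ on which $a_e$ reaches $\theta$ last, and let $v$ be its variable node. Consider the updates of $\mathsf x_e$ from the one at which $a_e$ reaches $\theta$ through the one at which it reaches $\theta_1$. Together they raise $a_e$ by more than $\kappa\theta$. By $(*)$, there is a moment at which

$$a_f\ge\theta\ \ (f\in\partial j\setminus e),\qquad a_e<\theta_1,\qquad b_e^*-b_e<\kappa\theta^2.\tag{8}$$

We classify $j$ according to the state at this moment. Recall that $b_e^*=\prod_{f\in\partial j\setminus e}a_f$.

*Case 1: $b_e^*<\theta^2$.* Then $\sum_{f\in\partial j\setminus e}\varphi(\mathsf x_f)>2\Phi$, and each summand is at most $\Phi$. Each of these $\mathsf x_f$ is the result of an update on an edge of $j$. So the updates at $j$ contribute more than $1$ to $N_1(\Phi)$, and at most $N_1(\Phi)$ checks fall in this case. The case cannot occur if $j$ has degree at most 3.

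*Case 2: $b_e^*\ge\theta^2$ and $b_e<\theta_3$.* By (8), $b_e>(1-\kappa)b_e^*\ge(1-\kappa)\theta^2$, so $\mathsf y_e$ is the result of an update. Let $a_f'\le a_f$ be the strengths of the inputs of that update. Since $\prod_f(a_f'/a_f)=b_e/b_e^*>1-\kappa$, every $a_f'$ exceeds $(1-\kappa)\theta$. The update is therefore counted in $N_2(\Phi)$, and at most $N_2(\Phi)$ checks fall in this case.

*Case 3: $b_e^*\ge\theta^2$ and $b_e\ge\theta_3$.* Consider the updates of $\mathsf y_e$ from the one at which $b_e$ reaches $\theta_2$ through the one at which it reaches $\theta_3$. They all occurred while $a_e<\theta_1$, and they raised $b_e$ by more than $\kappa\theta$. By $(*)$, just before one of them we had $a_e^*<\theta_1+\kappa\theta^2<\theta_2$. By monotonicity, $a_e^*<\theta_2$ also held when $b_e$ reached $\theta_2$.

Now $\mathsf c_v$ and all $\mathsf y_f$ with $f\in\partial v\setminus e$ are degraded with respect to $\mathsf x_e^*$. It follows that the initial strength of $\mathsf c_v$ is below $\theta_2\le2\theta$, and that $e$ is the *first* edge of $v$ on which the incoming strength reaches $\theta_2$. Thus $v$ determines $j$, and at most $|\mathcal V|-n_\theta$ checks fall in this case.

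Adding the four counts gives

$$|\mathcal F|\le\frac{D}{\gamma_1\kappa^2\theta^3}+N_1(\Phi)+N_2(\Phi)+|\mathcal V|-n_\theta ,$$

which is the claim. $\square$

### 4.1 Proof of Theorem 1

Let $\kappa=\varepsilon^{1/8}$, and let $\Phi$ range over $\mathcal I=[\Gamma,\frac18\ln\frac1\varepsilon]$. We may assume that $\varepsilon$ is small enough that $\Gamma\ge2$, $\kappa\le\frac12$, and $\mathcal I$ is not empty.

Lemma 1 and the hypothesis give $0\le\mathbb ED\le n\varepsilon$. The first inequality means that $R\le C+\delta$. For $\Phi\in\mathcal I$ we have $\varepsilon^{1/8}\le\theta\le e^{-\Gamma}$, and hence

$$\frac{\mathbb ED}{n\gamma_1\kappa^2\theta^3}\le2\varepsilon^{3/8},\qquad \frac{\mathbb E\,n_\theta}{n}\ge\Pr\bigl(\tanh^2(L/2)\ge2e^{-\Gamma}\bigr)=\Pr(L\ne0)-o(1).$$

Lemma 2 therefore gives $\mathbb E[N_1(\Phi)+N_2(\Phi)]\ge n(\sigma-\delta-o(1))$, uniformly on $\mathcal I$.

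Integrate against the measure $\mu(d\Phi)=d\Phi/(\Phi\ln2)$. Since $\mu(\mathcal I)=\Gamma-3-\log_2\Gamma$, and since there is nothing to prove when $\delta\ge\sigma$, we obtain

$$\frac1n\,\mathbb E\int_{\mathcal I}\bigl(N_1(\Phi)+N_2(\Phi)\bigr)\,\mu(d\Phi)\ge\bigl(\sigma-\delta-o(1)\bigr)\Gamma.\tag{9}$$

It remains to bound the contribution of each update to this integral. By concavity and (4), for every $b>0$,

$$\min\Bigl(1,\frac{\varphi(\mathsf x)}b\Bigr)\le\frac{1-s(\mathsf x)}{1-e^{-b}}\le\frac{H(\mathsf x)}{1-e^{-b}}.\tag{10}$$

A variable-to-check update with result $\mathsf x$ and $\varphi=\varphi(\mathsf x)<\infty$ contributes at most

$$\int_{\max(\varphi,\Gamma)}^\infty\frac{\varphi}{2\Phi}\,\mu(d\Phi)=\frac{\min(1,\varphi/\Gamma)}{2\ln2}\le H(\mathsf x).$$

If $\varphi=\infty$, it contributes nothing.

Next, take a check-to-variable update with result $\mathsf y$ and $\varphi=\varphi(\mathsf y)$. We have $-\ln(1-\kappa)\le2\kappa$ and $\ln(1+3\kappa)\le3\kappa$. So the update is counted in $N_2(\Phi)$ only if

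$$\varphi/2-\kappa\le\Phi\le\varphi+3\kappa .$$

The part of this interval in $\mathcal I$ has $\mu$-measure at most

$$\log_2(2+5\kappa)\le1+4\kappa.\tag{11}$$

Moreover, if the update is counted for some $\Phi\in\mathcal I$, then

$$H(\mathsf y)\ge1-s(\mathsf y)\ge1-3e^{-\Gamma}\ge\tfrac12.\tag{12}$$

Its contribution is thus at most $(1+o(1))H(\mathsf y)$.

The left side of (9) is therefore at most $(1+o(1))\chi_H$, which proves the theorem. $\square$

*Discussion:* The quantity $n_\theta-nR$ is the excess of the number of informative channel outputs over the dimension of the code. Near the capacity of the BEC this excess vanishes, and almost every check can be the first to inform some variable node, as in Case 3. On any other channel, an excess of about $\sigma n$ remains at every scale. The corresponding checks must either dissipate rate or combine their inputs into weaker messages, and one such step accounts for at most one doubling of $\varphi$.

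### 4.2 Proof of Theorem 2

Inequality (9) now holds without $N_1$. Consider a check-to-variable update with result $\mathsf y$, and let $\varphi_1\ge\varphi_2$ be the values of $\varphi$ at its inputs. At a check of degree 2, put $\varphi_2=0$. An update at a check of degree 1 produces $\Delta_\infty$ and is never counted.

Since $\varphi(\mathsf y)=\varphi_1+\varphi_2$, the update is counted in $N_2(\Phi)$ only if

$$\varphi_1-2\kappa\le\Phi\le\varphi_1+\varphi_2+3\kappa .$$

The part of this interval in $\mathcal I$ has $\mu$-measure at most $(\varphi_2+5\kappa)/(\Gamma\ln2)$. Together with (11), this bounds the contribution of the update by

$$\min\Bigl(1,\frac{\varphi_2}{\Gamma\ln2}\Bigr)+4\kappa .$$

By (10), applied to each input, the first term is at most $(1-2^{-\Gamma})^{-1}$ times the cost of the update in $\chi_\boxplus$. By (12), the second term is at most $8\kappa H(\mathsf y)$ whenever the contribution is non-zero. Hence the left side of (9) is at most $(1+o(1))\chi_\boxplus+8\kappa\chi_H$, and the theorem follows. $\square$

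### 4.3 Proof of Theorem 3

All constants implied by $O(\cdot)$ in this proof are absolute.

#### 4.3.1 Constructing the Graph

Label the vertices of the infinite binary tree by channels. The root carries $W$. If a vertex $w$ carries $W_w$, then its children $w^-$ and $w^+$ carry $W_w\boxplus W_w$ and $W_w\circledast W_w$. Let $W_0,W_1,\dots$ be the labels along a uniformly random path. By (3), $I(W_t)$ is a martingale. Set

$$d=\lceil9/\varepsilon\rceil,\qquad \Lambda=\lceil\log_2(8d^2)\rceil,\qquad K=\log_2\Lambda+7=\Gamma+O(1).$$

Let $\tau$ be the first $t$ for which $\min(Z(W_t),s(W_t))\le2^{-\Lambda}$. The following estimate is proved in the appendix.

**Lemma 3.** For every integer $t\ge2K$, we have $\Pr(\tau>t)\le\exp\bigl(-(t-2K)^2/(50t)\bigr)$.

In particular, $\Pr(\tau>t)\le e^{-t/200}$ for $t\ge4K$, and

$$\sum_{t\ge2K}\Pr(\tau>t)=O(\sqrt K).\tag{13}$$

Choose $N=\lceil\max(4K,200\ln(3/\varepsilon))\rceil$, and cut the tree at depth $\min(\tau,N)$. Call a leaf $w$ *good* if $Z(W_w)\le2^{-\Lambda}$, and *frozen* otherwise.

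We now build a base graph. A vertex $w$ of depth $t$ receives a set $V_w$ of $d\,2^{N-t}$ variable nodes. At the root, these are the transmitted nodes.

- At an internal vertex $w$, divide $V_w$ into pairs $(v_1,v_2)$. For each pair, add a punctured node $u$ and a check $j$ joined to $v_1,v_2,u$. The nodes $u$ form $V_{w^-}$, and the nodes $v_2$ form $V_{w^+}$.
- At a frozen leaf, attach a check of degree 1 to every node of $V_w$.
- At a good leaf, divide $V_w$ into groups of $d$ nodes, and impose three parity constraints of length $d$ on each group. Realize each constraint by a chain of $d-2$ checks of degree 3, linked by $d-3$ punctured nodes.

Pairing and chaining add as many variables as checks. So $R=(1-3/d)P$, where $P$ is the probability that the random path ends at a good leaf. A frozen leaf at which the stopping condition holds has $I\le s\le2^{-\Lambda}$. The martingale property gives

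$$C\le P+2^{-\Lambda}+\Pr(\tau>N)\le P+\tfrac23\varepsilon ,$$

and therefore $R\ge C-\varepsilon$.

The code is defined by a finite lift of the base graph. Such lifts exist with arbitrarily large girth, and they have the same design rate. We take the girth large compared with the length of the base schedule described next.

#### 4.3.2 The Schedule and Its Residual Entropy

Each update below is performed on all copies of its edge in the lift. An update is omitted if its result, given $\mathbf r$, would be $\Delta_0$. This omission changes no density. The decoder processes the root by the following recursive rule.

- At a frozen leaf, the checks of degree 1 send their messages.
- At a good leaf, run $\ell$ flooding iterations on the parity constraints of that leaf, sweeping each chain once in each direction per iteration. This takes $O(\ell)$ updates per node.
- At an internal vertex $w$, do the following for all its checks $j$. Update $v_1\to j$, $v_2\to j$ and $j\to u$. Process $w^-$. Update $u\to j$ and $j\to v_2$. Process $w^+$. Update $v_2\to j$ again, and then $j\to v_1$.

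We call $u\to j$, the second $v_2\to j$, and $j\to v_1$ the *return* messages. The other four are the *forward* messages.

Put $\zeta=2^{-2^{\ell-1}}$, where $\ell$ is the least positive integer for which

$$(N+4)\,4^N\zeta\le\min\bigl(\delta_0,\,1/(8d^2)\bigr).\tag{14}$$

Since $N=O(\ln\frac1\varepsilon)$, we have $\ell=O(\Gamma+\ln\ln\frac1{\delta_0})$.

Because of the girth, the reliabilities entering different inputs of a node are independent. Hence the densities averaged over $\mathbf r$ also obey (6), with the channel $W$ at the transmitted nodes. In the rest of this subsection, all densities are averaged.

We compare the decoder with an *ideal* one, in which all return messages are $\Delta_\infty$. In the ideal decoder, each node of $V_w$ has belief $W_w$ when the processing of $w$ begins. The actual densities are degraded versions of the ideal ones.

The excess of actual over ideal entropy is subadditive under both convolutions. Indeed, if $\mathsf x$ is degraded with respect to $\bar{\mathsf x}$, then (2) gives

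$$0\le H(\mathsf x\boxplus\mathsf z)-H(\bar{\mathsf x}\boxplus\mathsf z)\le H(\mathsf x)-H(\bar{\mathsf x}),$$

and (3) gives the same inequalities for $\circledast$.

We prove two statements by induction along the schedule, for every vertex $w$ of depth $t$.

(a) When the processing of $w$ begins, each node of $V_w$ has a belief of entropy at most $H(W_w)+(2^t-1)2^N\zeta$.

(b) When it ends, the messages received by a node of $V_w$, on edges created at $w$ or below, have combined Bhattacharyya parameter at most $\zeta$ times the number of leaves at or below $w$.

Statement (a) holds at the root, and (b) holds at a frozen leaf. At a good leaf, (a), (4) and (14) show that the initial beliefs have $H\le1/(4d^2)$, and so $Z\le1/(2d)$. Let $z_i$ be the largest value of $Z$ among the messages entering the constraints of this leaf in iteration $i$. By (5), all messages computed within the chains in that iteration have $Z\le dz_i$. Also $z_{i+1}\le(dz_i)^2/(2d)$. Hence

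$$dz_i\le2^{-2^{i-1}},\tag{15}$$

which proves (b) at a good leaf.

At an internal vertex, (a) for $w$ gives (a) for $w^-$ by subadditivity. Statement (b) for $w^-$ shows that $u\to j$ has $H\le Z\le2^N\zeta$, and subadditivity then gives (a) for $w^+$. Finally, (b) for both children and (5) give (b) for $w$. This completes the induction.

It follows that every return message and every final belief has entropy at most $2^N\zeta$; for the nodes inside the chains, use (15). There are at most $N+4$ variable nodes per transmitted node, so $\delta\le\delta_0$ by (14).

#### 4.3.3 The Complexity

An internal vertex of depth $t$ has $2^{-t-1}$ checks per transmitted node, and each of them takes at most seven updates. By (13),

$$\chi_M\le\tfrac72\,\mathbb E\tau+O(\ell)=O\Bigl(\Gamma+\ln\ln\frac1{\delta_0}\Bigr).$$

For the weighted measures, let $q_w$ be the probability that the ideal belief at $w$, conditioned on $\mathbf r$, differs from $\Delta_0$. Then $q_{\rm root}=\Pr(L\neq0)$, $q_{w^-}=q_w^2$ and $q_{w^+}=2q_w-q_w^2$. Put

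$$\sigma_w=q_w-I(W_w).$$

This is the expected entropy of that belief, with the value $\Delta_0$ counted as zero. So $0\le\sigma_w\le1$. Moreover $\sigma_{w^-}+\sigma_{w^+}=2\sigma_w$, and $\sigma_{\rm root}=\sigma$. Writing $\sigma_t$ for the values along the random path, we get $\mathbb E\sigma_t=\sigma$. By (13),

$$S\triangleq\sum_{t<N}\mathbb E\bigl[\sigma_t\mathbf 1_{\{\tau>t\}}\bigr]\le(2K+1)\sigma+O(\sqrt K),\tag{16}$$

and $S=0$ if $\sigma=0$.

A forward update is omitted whenever its ideal version is $\Delta_0$, and its expected entropy exceeds the ideal one by at most $4^N\zeta$. Therefore the expected cost in $\chi_H$ of $j\to u$ is at most $\sigma_{w^-}+4^N\zeta\le2\sigma_w+4^N\zeta$. That of each of the other three forward updates is at most $\sigma_w+4^N\zeta$.

In $\chi_\boxplus$, the update $j\to u$ costs at most what $v_1\to j$ costs in $\chi_H$. The updates $j\to v_2$ and $j\to v_1$ each have a return message as an input, so they cost at most $2^N\zeta$.

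By (14), the return messages and all terms containing $\zeta$ contribute $O(1)$ in total. By (15), so do the leaves, regardless of $\ell$. Thus

$$\chi_H\le\tfrac52S+O(1),\qquad \chi_\boxplus\le\tfrac12S+O(1).$$

Substituting (16) and $K=\Gamma+O(1)$ completes the proof. $\square$

## 5 Practical Considerations and Limitations

The function $\Gamma$ grows very slowly; it is about $2.8$ at $\varepsilon=10^{-3}$. Our results identify the asymptotic cost of approaching capacity. They do not rank codes at practical block lengths, and the graphs of Theorem 3 are very large.

The model has three restrictions.

First, the schedule may not depend on the signs of the channel LLRs. Some restriction is needed, because a scheduler with access to the whole received word could decode it without paying for any message. However, our theorems also exclude local rules that react to message values, such as residual belief propagation. Such rules can exploit cancellations between LLRs of equal magnitude, and the monotonicity used in Lemma 2 then fails.

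Second, performance is measured by density evolution, and rate by the design rate. We make no claim about decoders that exploit short cycles, or about graphs with a linear number of redundant checks.

Third, messages concern single bits, and the constraints are parity checks. The theorems do not bound the running time or circuit size of general decoding algorithms.

## 6 Conclusions

For sum-product decoding on Tanner graphs, with schedules driven by the channel reliabilities, the complexity of achieving capacity is $\Theta(\ln\ln\frac1\varepsilon)$ messages per bit on every MBIOS channel other than the BEC. State nodes can keep the graph bounded on these channels, but no choice of graph, puncturing pattern or schedule in this model keeps the total work bounded. Pruned polar codes have the optimal order, and they use the optimal number $(\sigma(W)+o(1))\log_2\ln\frac1\varepsilon$ of soft check operations in the sense of Corollary 1.

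The main open question is whether local rules that react to message values can do better, particularly on the BSC, where exact cancellations are frequent. It also remains to find the leading constant of $\chi_H$, which lies between $\sigma$ and $5\sigma$.

## Appendix: Proof of Lemma 3

We first note that $s(\mathsf x\circledast\mathsf x)\le2s(\mathsf x)$. For two BSCs of strengths $a$ and $b$ with $ab<1$, direct computation shows that their variable-node convolution has strength

$$\frac{a+b-2ab}{1-ab}\le a+b .$$

The bound $a+b$ is trivial when $ab=1$. Averaging over the reliabilities gives the claim.

Together with (2) and (5), this shows that the step to $w^+$ squares $Z$ and at most doubles $s$. The step to $w^-$ squares $s$ and at most doubles $Z$.

Let $\lambda_t=-\log_2\min(Z(W_t),s(W_t))$. By (4), $Z^2+s\le1$, so $\lambda_t>\frac12$. Call a step *favorable* if it squares the smaller of the two parameters, with ties resolved in favor of $Z$. Given the past, each step is favorable with probability $\frac12$. A favorable step gives $\lambda_{t+1}\ge2\lambda_t$, and the other step gives $\lambda_{t+1}\ge\lambda_t-1$.

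Define $J_0=0$. Put $J_{t+1}=\max(2J_t,1)$ after a favorable step, and $J_{t+1}=\max(J_t-1,0)$ otherwise. By induction, $J_t\le\lambda_t$. Let

$$g(0)=-7,\qquad g(1)=-6,\qquad g(2)=-4,\qquad g(i)=\log_2i-\frac{12}i\quad(i\ge3).$$

For $J_t=0,1,2,3$, the two equally likely increments of $g(J_t)$ are, respectively,

$$(1,0),\qquad(2,-1),\qquad(3,-2),\qquad(3,-\log_23).$$

For $J_t=i\ge4$, they are $1+\frac6i$ and $\log_2(1-\frac1i)-\frac{12}{i(i-1)}$. Their mean is at least

$$\frac12+\frac1{i-1}\Bigl(\frac{3(i-3)}{i}-\frac1{2\ln2}\Bigr)\ge\frac12 .$$

Thus every increment lies in $[-2,3]$ and has conditional mean at least $\frac12$.

If $\tau>t$, then $J_t\le\lambda_t<\Lambda$, and so $g(J_t)-g(0)\le\log_2\Lambda+7=K$. For $t\ge2K$, the Azuma–Hoeffding inequality bounds the probability of this event by

$$\exp\Bigl(-\frac{2(t/2-K)^2}{25t}\Bigr)=\exp\Bigl(-\frac{(t-2K)^2}{50t}\Bigr).\qquad\square$$
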